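# Cayley Digraphs of Odd Order without Hamiltonian Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász's conjecture predicts a Hamiltonian path in every connected Cayley graph. For Cayley digraphs this is false, by an observation of Milnor from the 1970s. In 2013, Morris found further counterexamples on metacyclic groups, with generators of arbitrarily large order. Both constructions produce only digraphs of even order, and Morris asked whether infinitely many connected Cayley digraphs of odd order have no Hamiltonian path.

We answer this question affirmatively: for every multiple $n$ of $465$, there is a connected Cayley digraph on $n$ vertices with no Hamiltonian path. The groups are metacyclic, and the orders of both generators grow linearly with $n$. The proof reduces the problem to colouring the triangles and pentagons of $\mathbb F_{31}$, and it can be checked by hand.

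Morris's examples have a commutator subgroup of prime order $p\equiv3\pmod4$, and he conjectured that this congruence is unnecessary. We prove his conjecture for almost all primes.

## 1. Introduction

Given a finite group $G$ and a generating set $S$, the *Cayley digraph* $\operatorname{Cay}(G;S)$ has vertex set $G$ and an arc from $x$ to $xs$ for each $x\in G$ and $s\in S$. A *Hamiltonian path* in it is an ordering of $G$ in which each element is obtained from its predecessor by multiplying by a generator. If directions are ignored, the existence of such a path is a special case of Lovász's 1969 conjecture on vertex-transitive graphs [5]. That conjecture is open, although Ma and Zhao [6] recently proved that these graphs have cycles of linear length.

The directed problem goes back to Rankin [11], whose work shows that Hamiltonian *cycles* can fail to exist even when $G$ is cyclic. Hamiltonian paths are much harder to exclude. They exist whenever $G$ is abelian [1] or has prime-power order [12], and whenever $G$ is nilpotent and $|S|=2$ [7]. If $S=\{a,b\}$ consists of two nonidentity elements and $\langle ba^{-1}\rangle$ is normal, then Park [10] has shown that there are even two arc-disjoint ones.

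The first counterexamples are attributed to Milnor (see [9] and [8]): if $a^2=b^3=1$ and $|G|$ is at least nine times the order of $ab^2$, then $\operatorname{Cay}(G;a,b)$ has no Hamiltonian path. Morris showed that the generators need not have small order.

**Theorem 1.1 (Morris [8]).** *Let $p>3$ be a prime with $p\equiv 3\pmod 4$, and let $L$ be a positive integer. There is a connected Cayley digraph $\operatorname{Cay}(G;a,b)$ with no Hamiltonian path such that $G=\mathbb Z_p\rtimes\mathbb Z_N$ for some $N$, the commutator subgroup of $G$ has order $p$, and $a$ and $b$ both have order greater than $L$.*

Even order is essential to both constructions. In Milnor's, one generator is an involution. In Morris's, one generator inverts $\mathbb Z_p$. This led Morris to the following question.

**Question 1.2 (Morris [8, Section 1]).** *Are there infinitely many connected Cayley digraphs of odd order with no Hamiltonian path?*

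Our main result shows that there are, and that their orders include a positive proportion of all odd integers.

**Theorem 1.3.** *For every positive multiple $n$ of $465$, there is a connected Cayley digraph $\operatorname{Cay}(G;a,b)$ on $n$ vertices with no Hamiltonian path. Moreover, $G=\mathbb Z_{31}\rtimes\mathbb Z_{n/31}$, and $a$ and $b$ both have order at least $n/186$.*

The first member of the family has order $465=3\cdot5\cdot31$ and generators of orders $3$ and $5$. We know of no earlier example of odd order. The obstruction depends on the directions of the arcs, since connected undirected Cayley graphs on groups whose commutator subgroup has prime order are Hamiltonian (see [4]).

The proof begins with the arc-forcing argument of Rankin [11] and Housman [2]. As in [8], we use it to show that a supposed Hamiltonian path must contain a whole cycle of one of the generators. We express this as a colouring problem on $\mathbb F_p$. In Morris's setting the constraints coming from one generator involve pairs of points, and they leave very few colourings to consider. In odd order every constraint involves at least three points, so a different obstruction is needed. We find one in $\mathbb F_{31}$, where a second-moment count produces a four-point configuration that the constraints then rule out.

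Morris also proposed extending his theorem to the remaining primes.

**Conjecture 1.4 (Morris [8, Section 1]).** *The conclusion of Theorem 1.1 holds for every prime $p>3$.*

The same colouring problem gives this for almost all primes.

**Theorem 1.5.** *The conclusion of Theorem 1.1 holds for every sufficiently large prime $p$ such that the largest power of $2$ dividing $p-1$ is at most $p^{1/5}$. In particular, it holds for all but $O(x^{4/5})$ primes $p\le x$.*

This covers, for instance, all large primes $p\equiv5\pmod 8$. It does not settle Conjecture 1.4: our argument says nothing about Fermat primes, among others.

### 1.1. Structure of the paper

Section 2 outlines both proofs. In Section 3 we define the digraphs and reduce the problem to a statement about subsets of $\mathbb F_p$. We prove Theorem 1.3 in Section 4 and Theorem 1.5 in Section 5.

### 1.2. Notation

All groups are finite, and all paths and cycles in digraphs are directed. A Cayley digraph is connected exactly when $S$ generates $G$. Given a path in $\operatorname{Cay}(G;a,b)$, we say that a vertex $v$ *uses* $s\in\{a,b\}$ if the path contains the arc $v\to vs$. For $X\subseteq\mathbb F_p$ and $c,r\in\mathbb F_p$, we write $c+rX=\{c+rx:x\in X\}$. The multiplicative group generated by $g\in\mathbb F_p^\times$ is $\langle g\rangle$.

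## 2. Proof Overview

### 2.1. Proof sketch for Theorem 1.3

Our digraphs have vertex set $\mathbb F_p\times\mathbb Z_N$. The generators are chosen so that the two in-neighbours of any vertex are consecutive vertices of a *fibre* $\{x\}\times\mathbb Z_N$. Consequently, a Hamiltonian path uses a single generator throughout each fibre, except for the fibre where it ends. Let $w\in\mathbb F_p$ index that fibre, and let $R$ index the fibres that use $a$.

For $p=31$ and suitable generators, the $a$-cycles project to three-element subsets of $\mathbb F_{31}$, called *triangles*. The $b$-cycles project to five-element subsets, called *pentagons*. A path contains no cycle, so $R$ contains no triangle and $R\cup\{w\}$ meets every pentagon. Neither condition involves $N$.

Every two points lie in exactly two pentagons. This determines the first two moments of the intersection sizes of a set with the pentagons. It follows that a set meeting every pentagon contains four points of one of them, and by symmetry we may take these to be $1,2,4,8$. The triangle condition then excludes further points from $R$, and the pentagon condition forces others into it. Alternating these two deductions gives a contradiction. Most of the casework serves to account for the position of $w$.

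### 2.2. Proof sketch for Theorem 1.5

Here the $a$-cycles project to the pairs of points whose difference lies in a subgroup $M\le\mathbb F_p^\times$. Thus, if $c\in R$, the set $c+M$ avoids $R$. We choose $b$ so that $c+M$ is the disjoint union of the projections of two $b$-cycles. Only one of them can contain $w$, which is a contradiction. A Jacobi sum estimate shows that a suitable $b$ exists.

## 3. From Hamiltonian Paths to Subsets of a Finite Field

### 3.1. Construction of the digraphs

**Definition 3.1.** Let $p$ be a prime, let $g\in\mathbb F_p^\times\setminus\{1\}$, and put $M=\langle g\rangle$. Let $N$ be a positive multiple of $|M|$, and let $m$ be a positive integer such that
$$\alpha:=g^m\ne1\qquad\text{and}\qquad\beta:=g^{m+1}\neq1.$$
Let $G$ be the group on $\mathbb F_p\times\mathbb Z_N$ with multiplication
$$(x,k)(y,l)=(x+g^ky,\;k+l).$$
We define $D(p,g,m,N)=\operatorname{Cay}(G;a,b)$, where $a=(1,m)$ and $b=(g,m+1)$.

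The arcs of this digraph are given by
$$(x,k)a=(x+g^k,\;k+m),\qquad (x,k)b=(x+g^{k+1},\;k+m+1).\tag{1}$$

**Lemma 3.2.** *The digraph $D(p,g,m,N)$ is connected, the commutator subgroup of $G$ has order $p$, and $a$ and $b$ have order at least $N/(m+1)$.*

*Proof.* We have $ba^{-1}=(0,1)$ and $a\,(0,1)^{-m}=(1,0)$, and these two elements generate $G$. The commutator subgroup lies in $\mathbb F_p\times\{0\}$, and it is nontrivial because $g\ne1$. Finally, the images of $a$ and $b$ in $\mathbb Z_N$ have orders at least $N/m$ and $N/(m+1)$. ∎

### 3.2. A Hamiltonian path gives an admissible pair

**Definition 3.3.** An *$a$-set* and a *$b$-set* are subsets of $\mathbb F_p$ of the respective forms
$$c+\frac{d}{\alpha-1}\langle\alpha\rangle\qquad\text{and}\qquad c+\frac{d}{\beta-1}\langle\beta\rangle,$$
where $c\in\mathbb F_p$ and $d\in M$. A pair $(R,w)$ with $w\in\mathbb F_p$ and $R\subseteq\mathbb F_p\setminus\{w\}$ is *admissible* if $R$ contains no $a$-set and $R\cup\{w\}$ meets every $b$-set.

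The next lemma is the reduction underlying both theorems. The first paragraph of its proof is the argument of Rankin and Housman, and the rest puts the strategy of [8] in a general form.

**Lemma 3.4.** *If $D(p,g,m,N)$ has a Hamiltonian path, then there is an admissible pair.*

*Proof.* Fix a Hamiltonian path, and let $w$ be the first coordinate of its last vertex. By (1), we have $(x,k)b=(x,k+1)a$. No vertex is entered twice, so if $(x,k)$ uses $b$, then $(x,k+1)$ does not use $a$. When $x\ne w$, every vertex of $\{x\}\times\mathbb Z_N$ uses one of the two generators. Hence either all these vertices use $a$, or all of them use $b$. Let $R$ be the set of $x\neq w$ for which they all use $a$.

Consider an $a$-set $c+r\langle\alpha\rangle$, where $r=g^k/(\alpha-1)$, and let $v=(c+r,k)$. For every $j\ge0$, the first coordinate of $va^j$ is
$$c+r+g^k(1+\alpha+\dots+\alpha^{j-1})=c+r\alpha^j.$$
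If the $a$-set were contained in $R$, every vertex $va^j$ would use $a$. The path would then contain a cycle, which is impossible.

Now consider a $b$-set $c+r\langle\beta\rangle$, where $r=g^{k+1}/(\beta-1)$, and again let $v=(c+r,k)$. The first coordinate of $vb^j$ is $c+r\beta^j$. If the $b$-set were disjoint from $R\cup\{w\}$, every vertex $vb^j$ would use $b$, again giving a cycle. Thus $(R,w)$ is admissible. ∎

## 4. An Obstruction in Odd Order

Throughout this section, $p=31$, $g=10$ and $m=5$. Then $\alpha=10^5=25$ has order $3$, and $\beta=10^6=2$ has order $5$. Hence $g=\beta/\alpha$ has order $15$, and $M$ is the group of nonzero squares. It is the union of the three cosets
$$A=\{1,2,4,8,16\},\qquad B=\{5,9,10,18,20\},\qquad C=\{7,14,19,25,28\}$$
of $\langle2\rangle$. Note that $-1\notin M$.

### 4.1. Triangles and pentagons

We call the $b$-sets *pentagons*. Since $\beta-1=1$, they are the sets
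$$A_c=c+A,\qquad B_c=c+B,\qquad C_c=c+C\qquad(c\in\mathbb F_{31}).$$

We call the $a$-sets *triangles*. Since $1+\alpha=26$, they are the sets $\{x,x+d,x+26d\}$ with $x\in\mathbb F_{31}$ and $d\in M$. They form the classical Netto triple system of order $31$. For distinct $x,y\in\mathbb F_{31}$, define
$$x\circ y=x+t(y-x),\qquad\text{where}\qquad t(d)=\begin{cases}26d&\text{if }d\in M,\\ 6d&\text{if }d\notin M.\end{cases}$$
Then $\{x,y,x\circ y\}$ is a triangle. This is immediate if $d=y-x$ lies in $M$. Otherwise $-d\in M$, and $y+26(-d)=x+6d$. For reference, the values of $t$ are as follows.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $t(d)$ | 26 | 21 | 18 | 11 | 6 | 5 | 27 | 22 | 17 | 12 | 4 | 10 | 16 | 23 | 28 |

| $d$ | 16 | 17 | 18 | 19 | 20 | 21 | 22 | 23 | 24 | 25 | 26 | 27 | 28 | 29 | 30 |
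|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $t(d)$ | 13 | 9 | 3 | 29 | 24 | 2 | 8 | 14 | 20 | 30 | 1 | 7 | 15 | 19 | 25 |

Let $\Gamma$ be the group of maps $x\mapsto dx+c$ with $d\in M$ and $c\in\mathbb F_{31}$. It permutes the triangles and the pentagons, so it sends admissible pairs to admissible pairs.

**Lemma 4.1.** *There are $93$ pentagons. Every point lies in $15$ of them, and every two distinct points lie in exactly $2$. Moreover, every four-element subset of a pentagon is mapped to $\{1,2,4,8\}$ by some element of $\Gamma$.*

*Proof.* Each of $A,B,C$ has sum zero, so its translate by $c$ has sum $5c$. Hence the $93$ listed pentagons are distinct. The group $\Gamma$ is transitive on points. It is also transitive on unordered pairs, because exactly one of $x-y$ and $y-x$ lies in $M$. Double counting therefore gives $93\cdot5/31=15$ pentagons through each point and $93\cdot10/\binom{31}2=2$ through each pair. Finally, $\Gamma$ is transitive on pentagons, and the map $x\mapsto2x$ permutes the five points of $A$ cyclically. ∎

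### 4.2. A set meeting every pentagon nearly contains one

**Lemma 4.2.** *If $X\subseteq\mathbb F_{31}$ meets every pentagon, then $X$ contains at least four points of some pentagon.*

*Proof.* Let $s=|X|$, and let $k_P=|X\cap P|$ for each pentagon $P$. By Lemma 4.1,
$$\sum_Pk_P=15s\qquad\text{and}\qquad\sum_Pk_P(k_P-1)=2s(s-1).$$
Therefore
$$\sum_P(k_P-1)(k_P-3)=2s(s-1)-3\cdot15s+3\cdot93=2s^2-47s+279.$$
This quadratic has discriminant $47^2-8\cdot279=-23$, so it is always positive. Hence some $k_P$ lies outside $\{1,2,3\}$. Since $k_P\ge1$, that $k_P$ is at least $4$. ∎

### 4.3. No pentagon has four points in $R$

In this subsection and the next, suppose that $(R,w)$ is admissible. Call the points of $R$ *red*, and call all other points, including $w$, *blue*. A pentagon is *blue* if all five of its points are blue. Admissibility gives two rules.

- **(T)** If $x$ and $y$ are distinct red points, then $x\circ y$ is blue.
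- **(P)** Every blue pentagon contains $w$.

By (P), if a pentagon avoids $w$ and four of its points are blue, then its fifth point $z$ is red. In this situation we say that the pentagon *forces* $z$. We will repeatedly use
$$1\circ2=27,\quad1\circ4=19,\quad1\circ8=28,\quad2\circ4=23,\quad2\circ8=7,\quad4\circ8=15.\tag{2}$$

**Lemma 4.3.** *No pentagon has four red points.*

*Proof.* Suppose otherwise. By Lemma 4.1, we may assume that $1,2,4,8$ are red. By (2), the points $7,15,19,23,27,28$ are blue. Furthermore,
$$\text{if $25$ is red, then }\ 1\circ25=21,\ \ 2\circ25=16,\ \ 4\circ25=6,\ \ 8\circ25=17\ \text{ are blue.}\tag{3}$$
Each subcase below ends with a blue pentagon that avoids $w$, contradicting (P).

**Case 1: $5$ is red.** Then $1\circ5=12$, $2\circ5=20$ and $4\circ5=30$ are blue. Thus $B_{10}=\{15,19,20,28,30\}$ is blue, so $w\in B_{10}$.

*(a) $25$ is red.* We use (3). Since $3\circ8=9$, at least one of $3$ and $9$ is blue. Hence $C_9=\{3,6,16,23,28\}$ or $C_2=\{9,16,21,27,30\}$ is blue, so $w\in\{28,30\}$. Now $A_{15}=\{0,16,17,19,23\}$ forces $0$. Then $0\circ4=11$ and $0\circ8=22$ are blue, and so is $B_2=\{7,11,12,20,22\}$.

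*(b) $25$ is blue.* The pentagon $B_7=\{12,16,17,25,27\}$ avoids $w$, so $16$ or $17$ is red. Since $4\circ16=1\circ17=14$, the point $14$ is blue. Thus $C_0=\{7,14,19,25,28\}$ is blue, so $w\in\{19,28\}$. Now $B_5=\{10,14,15,23,25\}$ forces $10$. Then $4\circ10=9$ and $8\circ10=29$ are blue, and so is $B_{20}=\{7,9,25,29,30\}$.

**Case 2: $5$ is blue.** Then $B_{18}=\{5,7,23,27,28\}$ is blue, so $w\in B_{18}$.

*(a) $14$ is red.* Then $1\circ14=17$, $2\circ14=12$, $4\circ14=16$ and $8\circ14=13$ are blue. Thus $A_{11}=\{12,13,15,19,27\}$ is blue, so $w=27$. Now $C_{29}=\{5,12,17,23,26\}$ forces $26$. Then $1\circ26=0$ is blue, and so is $A_{15}=\{0,16,17,19,23\}$.

*(b) $14$ is blue and $25$ is red.* By (3), the pentagon $A_{13}=\{14,15,17,21,29\}$ forces $29$. Then $2\circ29=9$ and $8\circ29=10$ are blue, so $B_1=\{6,10,11,19,21\}$ forces $11$. Then $4\circ11=0$ and $8\circ11=26$ are blue, and so is $C_{12}=\{0,6,9,19,26\}$.

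*(c) $14$ and $25$ are blue.* Then $C_0=\{7,14,19,25,28\}$ is blue, so $w\in\{7,28\}$. Now $B_5=\{10,14,15,23,25\}$ forces $10$. Then $1\circ10=18$ and $8\circ10=29$ are blue, and so is $B_9=\{14,18,19,27,29\}$. ∎

### 4.4. The point $w$ cannot serve as the fourth point

Lemma 4.3 supplies a third rule.

- **(F)** If a pentagon has three red points, then its other two points are blue.

**Lemma 4.4.** *No pentagon contains $w$ together with three red points.*

*Proof.* Suppose otherwise. By Lemma 4.1, we may assume that $w\in\{1,2,4,8\}$ and that the other three of these points are red. By (F), the point $16$ is blue. Every pentagon to which we apply (P) below is disjoint from $\{1,2,4,8\}$, and hence avoids $w$. Each subcase ends with such a pentagon being blue, which is a contradiction.

**Case 1: $w=8$.** The points $1,2,4$ are red. By (2), the blue points include $16,19,23,27$.

*(a) $17$ is red.* Then $1\circ17=14$, $2\circ17=30$ and $4\circ17=20$ are blue. We first show that $9$ and $15$ are red.

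- Suppose $28$ is blue. Then $B_{10}=\{15,19,20,28,30\}$ forces $15$, and $A_{12}=\{13,14,16,20,28\}$ forces $13$. So $4\circ13=21$ is blue, and $C_2=\{9,16,21,27,30\}$ forces $9$.
- Suppose $28$ is red. Then $17\circ28=21$ is blue, so $C_2$ again forces $9$. The points $4\circ9=10$, $2\circ28=3$ and $4\circ28=24$ are blue, so $C_{27}=\{3,10,15,21,24\}$ forces $15$.

Now $2\circ9=29$ and $2\circ15=18$ are blue, and so is $B_9=\{14,18,19,27,29\}$.

*(b) $17$ is blue.* Then $A_{15}=\{0,16,17,19,23\}$ forces $0$, so $0\circ1=26$, $0\circ2=21$ and $0\circ4=11$ are blue.

- Suppose $10$ is red. Then $4\circ10=9$ and $0\circ10=12$ are blue, so $C_2=\{9,16,21,27,30\}$ forces $30$. Then $4\circ30=5$ is blue, and so is $C_{29}=\{5,12,17,23,26\}$.
- Suppose $10$ is blue. Then $B_1=\{6,10,11,19,21\}$ forces $6$. Hence $2\circ6=13$ and $4\circ6=25$ are blue, and so is $A_9=\{10,11,13,17,25\}$.

**Case 2: $w=1$.** The points $2,4,8$ are red, and $7,15,16,23$ are blue.

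*(a) $24$ is red.* Then $2\circ24=10$ and $8\circ24=21$ are blue. By (F) for $B_{15}=\{2,4,20,24,25\}$, so are $20$ and $25$. Thus $B_5=\{10,14,15,23,25\}$ forces $14$, and $2\circ14=12$ and $8\circ14=13$ are blue. Since $3\circ4=29$, at least one of $3$ and $29$ is blue. Hence $C_6=\{0,3,13,20,25\}$ or $B_{11}=\{0,16,20,21,29\}$ forces $0$. Then $0\circ4=11$ and $0\circ8=22$ are blue, and so is $B_2=\{7,11,12,20,22\}$.

*(b) $26$ is red.* Then $2\circ26=22$, $4\circ26=12$ and $8\circ26=11$ are blue, so $B_2=\{7,11,12,20,22\}$ forces $20$. Hence $4\circ20=17$, $8\circ20=18$ and $20\circ26=25$ are blue. Now $B_7=\{12,16,17,25,27\}$ forces $27$, and $A_{14}=\{15,16,18,22,30\}$ forces $30$. Thus $26\circ27=21$ and $27\circ30=14$ are blue, so $B_5=\{10,14,15,23,25\}$ forces $10$. Then $8\circ10=29$ is blue, and so is $A_{13}=\{14,15,17,21,29\}$.

*(c) $24$ and $26$ are blue.* Then $B_6=\{11,15,16,24,26\}$ forces $11$, and $A_{22}=\{7,23,24,26,30\}$ forces $30$. Hence $2\circ11=19$, $4\circ11=0$ and $2\circ30=17$ are blue, and so is $A_{15}=\{0,16,17,19,23\}$.

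**Case 3: $w=4$.** The points $1,2,8$ are red, and $7,16,27,28$ are blue.

*(a) $5$ is red.* Then $1\circ5=12$ and $2\circ5=20$ are blue.

- Suppose $13$ is red. Then $1\circ13=11$ is blue. By (F) for $C_{25}=\{1,8,13,19,22\}$, so is $22$. Thus $B_2=\{7,11,12,20,22\}$ is blue.
- Suppose $13$ is blue. Then $A_{12}=\{13,14,16,20,28\}$ forces $14$, so $1\circ14=17$ and $5\circ14=22$ are blue. Now $B_2$ forces $11$, and $B_7=\{12,16,17,25,27\}$ forces $25$. Then $8\circ11=26$ and $14\circ25=18$ are blue, and so is $B_8=\{13,17,18,26,28\}$.

*(b) $5$ is blue.* Then $B_{18}=\{5,7,23,27,28\}$ forces $23$, so $1\circ23=9$ is blue.

- Suppose $30$ is red. Then $1\circ30=20$, $2\circ30=17$ and $23\circ30=19$ are blue. Since $2\circ12=14$, at least one of $12$ and $14$ is blue. Hence $B_7=\{12,16,17,25,27\}$ or $C_0=\{7,14,19,25,28\}$ forces $25$. Thus $1\circ25=21$, $23\circ25=13$ and $25\circ30=0$ are blue. Now $A_{12}=\{13,14,16,20,28\}$ forces $14$, and $B_{11}=\{0,16,20,21,29\}$ forces $29$. Then $14\circ25=18$ and $8\circ29=10$ are blue, and so is $B_0=\{5,9,10,18,20\}$.
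- Suppose $30$ is blue. Then $C_2=\{9,16,21,27,30\}$ forces $21$, so $1\circ21=25$ and $8\circ21=24$ are blue. Now $B_{20}=\{7,9,25,29,30\}$ forces $29$. Then $8\circ29=10$ and $21\circ29=12$ are blue, and so is $A_8=\{9,10,12,16,24\}$.

**Case 4: $w=2$.** The points $1,4,8$ are red, and $15,16,19,28$ are blue.

*(a) $20$ is red.* Then $1\circ20=30$, $4\circ20=17$ and $8\circ20=18$ are blue, so $A_{14}=\{15,16,18,22,30\}$ forces $22$. Hence $4\circ22=7$ is blue. By (F) for $C_{25}=\{1,8,13,19,22\}$, so is $13$. Now $B_8=\{13,17,18,26,28\}$ forces $26$, so $20\circ26=25$ is blue. By (F) for $C_7=\{1,4,14,21,26\}$, so is $14$. Thus $C_0=\{7,14,19,25,28\}$ is blue.

*(b) $20$ is blue.* Then $B_{10}=\{15,19,20,28,30\}$ forces $30$, so $4\circ30=5$ is blue.

- Suppose $21$ is red. Then $4\circ21=13$ is blue. By (F) for $C_7=\{1,4,14,21,26\}$, so is $14$. Thus $A_{12}=\{13,14,16,20,28\}$ is blue.
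- Suppose $21$ is blue and $29$ is red. Then $4\circ29=3$, $8\circ29=10$ and $29\circ30=24$ are blue, and so is $C_{27}=\{3,10,15,21,24\}$.
- Suppose $21$ and $29$ are blue. Then $B_{11}=\{0,16,20,21,29\}$ forces $0$, and $C_{22}=\{5,10,16,19,29\}$ forces $10$. Hence $0\circ1=26$, $0\circ8=22$ and $10\circ30=3$ are blue, and so is $A_{18}=\{3,19,20,22,26\}$.

All four positions of $w$ lead to a contradiction. ∎

### 4.5. Putting everything together

*Proof of Theorem 1.3.* Let $n$ be a positive multiple of $465$. Then $N=n/31$ is a multiple of $|M|=15$, so the digraph $D=D(31,10,5,N)$ is defined. By Lemma 3.2, it is a connected Cayley digraph on $\mathbb Z_{31}\rtimes\mathbb Z_N$ whose generators have order at least $N/6=n/186$.

Suppose that $D$ has a Hamiltonian path. Lemma 3.4 gives an admissible pair $(R,w)$. The set $R\cup\{w\}$ meets every pentagon, so by Lemma 4.2 it contains four points of some pentagon. If all four lie in $R$, this contradicts Lemma 4.3. If one of them is $w$, it contradicts Lemma 4.4. Hence $D$ has no Hamiltonian path. ∎

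Taking $n$ to be any odd multiple of $465$ answers Question 1.2.

## 5. Commutator Subgroups of Almost Every Prime Order

Throughout this section, $p$ is an odd prime and $p-1=E\ell$, where $E$ is a power of $2$ and $\ell$ is odd. Let $U$ be the subgroup of $\mathbb F_p^\times$ of order $\ell$. The sets $U$ and $-U$ are disjoint, and their union $\pm U$ is the subgroup of index $E/2$.

### 5.1. A sufficient condition

**Lemma 5.1.** *Suppose that $U$ has a generator $u\ne1$ with $u-1\in\pm U$. Then the conclusion of Theorem 1.1 holds for $p$.*

*Proof.* In Definition 3.1, take $g=-u$ and $m=\ell$. Then $M=\pm U$, $\alpha=-1$ and $\beta=u$. The $a$-sets are the pairs $\{x,x+d\}$ with $d\in M$. Since $u-1\in M$, the $b$-sets are the sets $c+U$ and $c-U$ with $c\in\mathbb F_p$.

Suppose that $(R,w)$ is admissible. Choose $c\in R$ if $R$ is nonempty, and choose $c$ arbitrarily otherwise. Since $R$ contains no $a$-set, it is disjoint from $c+M=(c+U)\cup(c-U)$. Both of these $b$-sets must therefore contain $w$. They are disjoint, so this is impossible.

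By Lemma 3.4, the digraph $D(p,-u,\ell,N)$ has no Hamiltonian path for any positive multiple $N$ of $2\ell$. Choosing $N>(\ell+1)L$ and applying Lemma 3.2 completes the proof. ∎

For example, when $p=13$ we may take $u=3^2=9$ or $u=3$ as a generator of $U=\{1,3,9\}$, but neither satisfies the hypothesis. So some restriction on $p$ is needed in the next lemma, even among primes that are not Fermat primes.

### 5.2. Finding a suitable generator

We use the standard evaluation of Jacobi sums [3, Chapter 8] in the following form. If $\chi$ and $\psi$ are multiplicative characters of $\mathbb F_p$, not both trivial, then
$$\Bigl|\sum_{x\ne0,1}\chi(x)\psi(x-1)\Bigr|\le\sqrt p.\tag{4}$$

**Lemma 5.2.** *If $p$ is sufficiently large and $E\le p^{1/5}$, then $U$ has a generator $u\ne1$ with $u-1\in\pm U$.*

*Proof.* For each divisor $d$ of $\ell$, let $U_d$ be the subgroup of index $d$ in $U$, which has index $Ed$ in $\mathbb F_p^\times$. Let $n_d$ be the number of $x\in U_d\setminus\{1\}$ with $x-1\in\pm U$. By orthogonality of characters,
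$$n_d=\frac{2}{E^2d}\sum_{\chi^{Ed}=1}\ \sum_{\psi^{E/2}=1}\ \sum_{x\ne0,1}\chi(x)\psi(x-1).$$
There are $E^2d/2$ pairs $(\chi,\psi)$, and the inner sum equals $p-2$ when both are trivial. Hence (4) gives
$$\Bigl|n_d-\frac{2(p-2)}{E^2d}\Bigr|\le\sqrt p.$$
Let $\mu$, $\varphi$ and $\tau$ denote the Möbius, Euler and divisor functions. By inclusion–exclusion, the number of generators with the required property is
$$\sum_{d\mid\ell}\mu(d)\,n_d\ \ge\ \frac{2(p-2)}{E^2}\cdot\frac{\varphi(\ell)}{\ell}-\tau(\ell)\sqrt p.$$
We have $\ell/\varphi(\ell)\le\tau(\ell)\le p^{o(1)}$ and $E^2\le p^{2/5}$. The right-hand side is therefore at least $p^{3/5-o(1)}-p^{1/2+o(1)}$, which is positive for large $p$. ∎

### 5.3. Proof of Theorem 1.5

*Proof.* The first assertion follows from Lemmas 5.1 and 5.2. For the second, consider a prime $p\in(y/2,y]$ with $E>p^{1/5}$. Then $p-1$ is divisible by the least power of $2$ exceeding $(y/2)^{1/5}$, so there are $O(y^{4/5})$ such primes. Summing over $y=x,x/2,x/4,\dots$ and adding the finitely many primes too small for Lemma 5.2 gives $O(x^{4/5})$ exceptions up to $x$. ∎
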